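# On the densities of subalgebras of a Boolean algebra

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 Introduction**

**§2 Omitting cardinals by a chain of sets**

[We attach a Boolean algebra to a semilattice of sets modulo an ideal (2.1). The densities of its subalgebras are governed by the cofinalities of the ideals of the semilattice (2.2, 2.4). For a well-ordered chain this gives, in ZFC, the spectrum which Shelah obtained by forcing (2.5, 2.6).]

**§3 Preassigning the set of omitted cardinals**

[We study the semilattice of Skolem hulls in a level of $L$ (3.1–3.3). If MA holds and $0^\#$ does not exist, every relatively closed set of singular cardinals of uncountable cofinality, below a given regular $\theta<2^{\aleph_0}$, is exactly the set omitted by some algebra (3.4, 3.5).]

**§4 What an omitted cardinal implies**

[If $\lambda$ is omitted, there is a $\lambda^+$-chain of small ideals on a small set (4.2). So nothing is omitted in the models of Cohen and Easton (4.3). We also weaken the arithmetic hypothesis of Shelah's positive theorem (4.4, 4.5).]

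## §1 Introduction

For a Boolean algebra $B$, let $\pi(B)$ be the least size of a dense subset, and put
$$\operatorname{Sp}(B)=\{\pi(A):A\text{ an infinite subalgebra of }B\}.$$
Say that $B$ *omits* the infinite cardinal $\lambda$ if $\lambda<\pi(B)$ and $\lambda\notin\operatorname{Sp}(B)$. Monk [M] asked whether this can happen.

The best earlier results known to us are those of Shelah [Sh:479]. By 2.1 and 2.10 there, an omitted $\lambda$ is singular of uncountable cofinality, and $\sigma^{<\operatorname{cf}\lambda}\ge\lambda$ for some $\sigma<\lambda$. The main theorem there, 2.9, starts with GCH and $\mu=\mu^{<\mu}<\theta$. It adds a generic algebra whose spectrum is
$$\Sigma(\mu,\theta)=\{\chi\in[\aleph_0,\theta]:\chi\text{ is regular or }\operatorname{cf}\chi\le\mu\}.$$

We strengthen the main theorem in two ways.

**(A) No generic algebra is needed.** In ZFC, a $\theta$-chain in $\mathcal P(\mu)/\mathcal J$, where $\mathcal J$ is an ideal of size $\mu$ containing the finite sets, yields an algebra with spectrum $\Sigma(\mu,\theta)$ (2.5). This covers singular $\mu$ as well. Thus $\mathfrak b>\aleph_{\omega_1}$ implies that a cardinal is omitted, and so does a sufficiently large failure of SCH at a strong limit of uncountable cofinality.

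**(B) The omitted set can be prescribed.** Suppose $0^\#$ does not exist, and let $O$ be any set which is relatively closed in the class of singular cardinals of uncountable cofinality. Under MA with a large enough continuum, some $\sigma$-centered algebra omits exactly the members of $O$ (3.4). For example, $\aleph_{\omega_1}$ can be the only cardinal omitted by an algebra of arbitrarily large density. For regular densities below $\aleph_{\omega_1\cdot\omega_1}$, this determines all possible omitted sets.

We also prove two complementary results.

**(C) A long chain is necessary.** If $\lambda$ is omitted, then for some $\sigma<\lambda$ there is a strictly increasing $\lambda^+$-sequence of $\sigma$-generated ideals on $\sigma$ (4.2). Hence no cardinal is omitted in any of Easton's models (4.3).

**(D) The arithmetic threshold.** An omitted $\lambda$ satisfies $\lambda<2^{<\operatorname{cf}\lambda}$, provided that $\lambda>\beth_\omega(\operatorname{cf}\lambda)$ or no fixed point of the aleph function lies between $2^{<\operatorname{cf}\lambda}$ and $\lambda$ (4.4). SCH is not assumed. Consistently, this threshold is exact for all singular $\lambda$ simultaneously (4.5).

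Two points remain open: whether closedness in (B) can be weakened to the known necessary condition, and whether the proviso in (D) can be dropped. See 4.6.

Generating an algebra from the clopen sets and an almost monotone family of closed sets is an idea of Bell [Be] and Todorcevic [To, 8.4], who used it for another purpose; see also [BN]. Other borrowed ideas are credited where they occur.

**1.1 Notation.** We write $B^+=B\setminus\{0\}$, and $B\restriction a$ for the relative algebra. For $X\subseteq B$, let $d_B(X)$ be the least size of a set $Z\subseteq B^+$ which is *dense in $X$*, meaning that every nonzero member of $X$ lies above a member of $Z$. The free product is denoted by $\oplus$. For regular $\mu$, $\mathfrak b_\mu$ is the least size of a subset of ${}^\mu\mu$ that is unbounded under eventual domination.

A *semilattice* is a join-semilattice with a least element $0$. An *ideal* of it is a nonempty downward closed subset $I$ which is closed under joins. The least size of a cofinal subset of $I$ is $\operatorname{cf}(I)$.

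**1.2 Observation.**

1. $\operatorname{Sp}(B\restriction a)\subseteq\operatorname{Sp}(B)$. Each $\chi\in\operatorname{Sp}(B)$ is witnessed by a subalgebra of size $\chi$.
2. Every infinite regular $\chi\le\pi(B)$ belongs to $\operatorname{Sp}(B)$.
3. Let $\lambda=\sup_{i<\operatorname{cf}\lambda}\theta_i$ be singular. If $\theta_i\in\operatorname{Sp}(B\restriction a_i)$ for pairwise disjoint $a_i$, then $\lambda\in\operatorname{Sp}(B)$.

*Proof.* (1) A subalgebra $A$ of $B\restriction a$ generates in $B$ a copy of $A$ or of $A\times2$. For the second statement, pass to the subalgebra generated by a dense set of size $\chi$.

(2) This is [Sh:479, 2.1].

(3) Take subalgebras $A_i\subseteq B\restriction a_i$ with $|A_i|=\pi(A_i)=\theta_i$. The algebra $A$ generated by their union has size $\lambda$, and $A\restriction a_i=A_i$. So $\pi(A)=\lambda$. $\square_{1.2}$

## §2 Omitting cardinals by a chain of sets

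Throughout this section, $\mathcal J$ is an ideal on an infinite cardinal $\mu$ containing the finite sets, and $\kappa>\mu$ is regular. The class of $F\subseteq\mu$ modulo $\mathcal J$ is $[F]$.

**2.1 Definition.** Let $S\subseteq\mathcal P(\mu)/\mathcal J$ contain $0$ and be closed under joins.

1. For $F\subseteq\mu$ let $K_F=\{t\subseteq\mu:F\subseteq t\}$. Thus $K_F\cap K_G=K_{F\cup G}$.
2. $B[S]$ is the algebra of subsets of $\mathcal P(\mu)$ generated by $\{K_F:[F]\in S\}$.
3. For $[F]\in S$ and finite $v\subseteq\mu\setminus F$, let $K_{F,v}=K_F\setminus\bigcup_{i\in v}K_{\{i\}}$.
4. $D_\kappa$ is the free product, over $\omega\le\alpha<\kappa$, of the finite–cofinite algebras on $\alpha$. Put $B[S,\kappa]=B[S]\oplus D_\kappa$.

The algebra $D_\kappa$ has size $\kappa$, and it satisfies the $\kappa$-c.c. by the $\Delta$-system lemma. Below each nonzero element it has antichains of every size less than $\kappa$.

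**2.2 Claim.**

1. The sets $K_{F,v}$ are dense in $B[S]$, and $B[S]^+$ is a union of $\mu$ centered sets. Hence $B[S,\kappa]$ satisfies the $\kappa$-c.c. Its size is $|S|+|\mathcal J|+\kappa$.
2. Suppose $I$ is an ideal of $S$, $\operatorname{cf}(I)\ge|\mathcal J|$, and $[F]\in I$. Then $\pi(B[I]\restriction K_{F,v})=\operatorname{cf}(I)$. In particular, $\pi(B[I])=\operatorname{cf}(I)$.

*Proof.* (1) A nonzero element contains a nonempty set $K_F\setminus\bigcup_{\ell<n}K_{F_\ell}$. No $F_\ell$ is contained in $F$. Choosing a point from each $F_\ell\setminus F$ gives $v$ with $K_{F,v}$ below the given element.

For fixed $v$, all the sets $K_{F,v}$ contain the point $\mu\setminus v$. This gives the centered sets. The remaining assertions follow, since $\kappa>\mu$ is regular and every class $[F]$ has size $|\mathcal J|$.

(2) Let $Q$ be cofinal in $I$, of size $\operatorname{cf}(I)$. Given $K_{H,w}$ with $[H]\in I$, take $G_0$ with $[H]\le[G_0]\in Q$ and put $G=(G_0\cup H)\setminus w$. Then $[G]\in Q$ and $K_{G,w}\subseteq K_{H,w}$. So $\pi(B[I])\le|Q|\cdot|\mathcal J|=\operatorname{cf}(I)$.

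Conversely, consider fewer than $\operatorname{cf}(I)$ sets $K_{G,w}$ with $[G]\in I$. Choose $[H]\in I$ below none of these $[G]$, with $H\cap v=\emptyset$. For each of the given sets, the point $G$ belongs to $K_{G,w}$ but not to $K_{F\cup H,v}$. So they are not dense below $K_{F,v}$. By (1), applied to $I$, this proves the lower bound. $\square_{2.2}$

For the converse of 2.2(2) we need a counting hypothesis.

**2.3 Definition.** For $Q\subseteq S$ and $p\in S$, the *trace* of $p$ on $Q$ is $\operatorname{tr}_Q(p)=\{q\in Q:p\le q\}$. Call $S$ *thin* if there are at most $(|Q|+\aleph_1)^+$ traces on each $Q\subseteq S$.

**2.4 Claim.** Let $S$ be as in 2.1 and thin. Suppose $\chi>|\mathcal J|$ is singular, $\operatorname{cf}\chi\ge\kappa$, and $\chi\in\operatorname{Sp}(B[S,\kappa])$. Then in some $\kappa$-c.c. forcing extension, $S$ has an ideal of cofinality $\chi$.

*Proof.* Take a subalgebra $A$ with $|A|=\pi(A)=\chi$. Choose a subsemilattice $S'\subseteq S$ of size at most $\chi$ with $A\subseteq B[S',\kappa]$.

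There is $a\in A^+$ such that $\pi(A\restriction b)=\chi$ whenever $0<b\le a$. Otherwise some maximal antichain would consist of elements $b$ with $\pi(A\restriction b)<\chi$. It would have size less than $\kappa\le\operatorname{cf}\chi$, giving $\pi(A)<\chi$.

Let $P$ be the completion of $A\restriction a$. It satisfies the $\kappa$-c.c., and
$$\pi(P\restriction b)=\chi\quad\text{for every }b\in P^+.\tag{$*$}$$
By Sikorski's extension theorem, the map $x\mapsto x\wedge a$ on $A$ extends to a homomorphism $h:B[S',\kappa]\to P$. Its range is dense. Put
$$k_F=h(K_F),\qquad o_p=\bigvee\{k_F:[F]=p\}\quad(p\in S').$$

We have $o_0=1$ and $o_p\wedge o_q\le o_{p\vee q}$. If $p\le q$, every representative of $q$ contains a representative of $p$, so $o_q\le o_p$. Therefore
$$\dot I=\{p\in S':o_p\text{ belongs to the generic filter}\}$$
is a $P$-name for an ideal of $S'$. We show that its cofinality is forced to be $\chi$. Its downward closure in $S$ is then as required.

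If this fails, some $b\in P^+$ forces $\operatorname{cf}(\dot I)\le\tau$ for a cardinal $\tau\in[\kappa,\chi)$. By the chain condition, there is $Q\subseteq S'$ of size at most $\tau$ such that $b$ forces $Q\cap\dot I$ to be cofinal in $\dot I$. Thus
$$b\wedge o_p=b\wedge\bigvee\{o_q:q\in\operatorname{tr}_Q(p)\}\qquad(p\in S').\tag{$**$}$$
Let $C\subseteq P$ be the subalgebra generated by $h[D_\kappa]$, the elements $b\wedge o_p$ for $p\in S'$, and the $k_F$ with $[F]\in Q\cup\{0\}$. Note that $b=b\wedge o_0\in C$. By $(**)$ and thinness, $|C|<\chi$. We contradict $(*)$ by showing that $C$ is dense below $b$.

It suffices to find a member of $C^+$ below a given nonzero $x\le b$ of the form
$$x=h(d)\wedge k_F\wedge\bigwedge_{\ell<n}-k_{F_\ell},\qquad d\in D_\kappa.$$
Choose $0<x'\le x$ which, for each $\ell$, is below $o_{[F_\ell]}$ or disjoint from it. Let
$$u=\{\ell<n:x'\le o_{[F_\ell]}\},\qquad p=[F]\vee\bigvee_{\ell\in u}[F_\ell].$$
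Then $x'\le b\wedge o_p$. By $(**)$, there is $G$ with $p\le[G]\in Q$ and $x'\wedge k_G\ne0$. Hence
$$y=x\wedge k_G\wedge\bigwedge_{\ell\notin u}-o_{[F_\ell]}$$
is nonzero. Using $k_G\wedge k_H=k_G\wedge k_{H\setminus G}$ and $k_{F_\ell}\le o_{[F_\ell]}$, we can rewrite it as
$$y=b\wedge h(d)\wedge k_G\wedge k_{F\setminus G}\wedge\bigwedge_{\ell\in u}-k_{F_\ell\setminus G}\wedge\bigwedge_{\ell\notin u}-(b\wedge o_{[F_\ell]}).$$
The sets $F\setminus G$ and $F_\ell\setminus G$, for $\ell\in u$, belong to $\mathcal J$. So $y\in C$. $\square_{2.4}$

**2.5 Theorem.** Let $\theta$ be a cardinal with $\theta\ge\kappa$ and $\theta>|\mathcal J|$. Suppose $\mathcal P(\mu)/\mathcal J$ contains a strictly increasing sequence of length $\theta$. Then there is a $\kappa$-c.c. Boolean algebra $B$ of size $\theta$ such that, for every $a\in B^+$:

- (a) every infinite $\chi\le\theta$ which is regular or has cofinality less than $\kappa$ belongs to $\operatorname{Sp}(B\restriction a)$;
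- (b) no singular $\chi>|\mathcal J|$ of cofinality at least $\kappa$ belongs to $\operatorname{Sp}(B\restriction a)$;
- (c) $B\restriction a$ has antichains of every size less than $\kappa$.

If $\theta$ is regular, then $\pi(B)=\theta$. If $|\mathcal J|\le\kappa$, then (a) lists the entire spectrum.

*Proof.* Replace the first term of the sequence by $0$, and let $S$ be its range. Put $B=B[S,\kappa]$. The size and chain condition come from 2.2(1), and (c) comes from $D_\kappa$.

Traces on $Q\subseteq S$ are final segments of the well-ordered set $Q$, so $S$ is thin. In any extension, an ideal of $S$ is an initial segment, so its cofinality is $1$ or regular. Hence (b) follows from 2.4 and 1.2(1).

For (a), take $0<K_{F,v}\wedge d\le a$ with $d\in D_\kappa$. If $\chi\in(|\mathcal J|,\theta]$ is regular, some initial segment $I$ of $S$ contains $[F]$ and has cofinality $\chi$. The algebra $B[I]\restriction K_{F,v}$ embeds in $B\restriction(K_{F,v}\wedge d)$. So 2.2(2) gives $\chi\in\operatorname{Sp}(B\restriction a)$. Smaller regular cardinals follow by 1.2(2). As $a$ was arbitrary, singular cardinals of cofinality less than $\kappa$ follow from (c) and 1.2(3).

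Finally, for regular $\theta$ we have $\pi(B[S]\oplus D_\kappa)\ge\pi(B[S])=\theta$. $\square_{2.5}$

**2.6 Conclusion.** In each of the following cases there is an algebra $B$ of size $\theta$ such that every $B\restriction a$, for $a\neq0$, has cellularity $\mu$ and spectrum $\Sigma(\mu,\theta)$.

1. $\mu=\mu^{<\mu}<\theta\le\mathfrak b_\mu$.
2. $\mu$ is a singular strong limit of uncountable cofinality, and $\mu<\theta=\operatorname{cf}\theta<2^\mu$.

*Proof.* In (1), take a sequence $\langle f_\alpha:\alpha<\theta\rangle$ in ${}^\mu\mu$ which is strictly increasing modulo bounded sets. Let $\mathcal J=[\mu\times\mu]^{<\mu}$.

In (2), there is an increasing sequence of regular cardinals $\langle\lambda_i:i<\operatorname{cf}\mu\rangle$ with limit $\mu$ whose product modulo bounded sets has true cofinality $\theta$. This is [Sh:g, II 5.4 and VIII §1], in the form used in [Sh:479, 3.4]. Let $\langle f_\alpha:\alpha<\theta\rangle$ be a scale in this product. Let $\mathcal J$ consist of the subsets of $\bigcup_i\{i\}\times\lambda_i$ whose first projection is bounded.

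In both cases $|\mathcal J|=\mu$, and the sets $\{(i,\xi):\xi<f_\alpha(i)\}$ are strictly increasing modulo $\mathcal J$. Apply 2.5 with $\kappa=\mu^+$. $\square_{2.6}$

**2.6A Remark.** If $\mu=\mu^{<\mu}$, a $\mu$-closed, $\mu^+$-c.c. forcing makes $\mathfrak b_\mu$ as large as desired [CuSh:541, Theorem 1]. So 2.6(1) includes the consistency of clauses (a)–(e) of [Sh:479, 2.9(3)], with no GCH assumption.

## §3 Preassigning the set of omitted cardinals

We need a semilattice having an ideal of a given singular cofinality, but no ideal of much smaller singular cofinality. We find it in $L$. The argument is related to the fine-structural refutations of mutual stationarity by Foreman and Magidor [FM]; see also [Sc].

**3.1 Definition.** Let $\lambda$ be an uncountable cardinal, and let $\Omega>\lambda$ be regular in $L$. For $X\subseteq L_\Omega$, let $H(X)$ be the hull of $X\cup(\lambda+1)$ under the definable Skolem functions of $L_\Omega$. Put
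$$S(\lambda,\Omega)=\{H(a):a\subseteq L_\Omega\text{ finite}\}.$$
Ordered by inclusion, this is a constructible semilattice, with $H(a)\vee H(b)=H(a\cup b)$.

We index Jensen's levels $J_\beta$ by their ordinal heights, and use the following facts from [Je].

- **Acceptability.** If $\alpha>\omega$ is a cardinal of $J_\beta$, or $\alpha=\beta$, then every member of $J_\beta$ which is a subset of a member of $J_\alpha$ belongs to $J_\alpha$.
- **Soundness.** Let $\beta=\varrho_0\ge\varrho_1\ge\cdots$ be the projecta of $J_\beta$. The $n$th reduct $(J_{\varrho_n},A_n)$ is amenable. Some partial map from $\varrho_{n+1}$ onto $J_{\varrho_n}$ is $\Sigma_1$-definable over this reduct, with parameters.

**3.2 Fact.** Let $\alpha>\omega$ be a limit ordinal which is not a cardinal of $L$. There are $\beta\ge\alpha$, $\eta<\alpha$, a regular cardinal $\delta$, and a $\subseteq$-increasing sequence $\langle f_\xi:\xi<\delta\rangle$ such that:

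- (a) $\alpha=\beta$ or $\alpha$ is a cardinal of $J_\beta$;
- (b) each $f_\xi$ is a partial function on $\eta$ and belongs to $J_\beta$;
- (c) the ranges of the $f_\xi$ cover $J_\alpha$.

*Proof.* Let $\beta\ge\alpha$ be least such that a map from a smaller ordinal onto $\alpha$ is definable over $J_\beta$. This gives (a). Some $\eta_0<\alpha$ is then mapped definably onto $J_\alpha$, and $J_\alpha$ includes $\mathcal P(\eta_0)\cap J_\beta$. Diagonalizing gives a definable subset of $\eta_0$ outside $J_\beta$. So $\varrho_{n+1}<\alpha\le\varrho_n$ for some $n$.

Let $\eta=\varrho_{n+1}$, and take the $\Sigma_1$ map supplied by soundness. Restrict its arguments, values and existential witnesses to the successive levels of Jensen's auxiliary hierarchy below $\varrho_n$. These restrictions increase to the whole map, and by amenability they belong to $J_{\varrho_n}$. Pass to a cofinal subsequence of regular length. $\square_{3.2}$

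**3.3 Claim.** Suppose $\lambda^+=(\lambda^+)^L$. No ideal of $S(\lambda,\Omega)$ has as its cofinality a singular cardinal $\tau\le\lambda$.

*Proof.* Suppose $I$ is such an ideal, and let $N=\bigcup I$. Then $N\prec L_\Omega$, $|N|=\lambda$, and $I=\{H(a):a\in[N]^{<\omega}\}$. The transitive collapse of $N$ is $M=L_\gamma=J_\gamma$, where $\lambda<\gamma<\lambda^+$. It satisfies ZFC without the power set axiom.

Call a set of ordinals $x\in M$ *small* if $M\models|x|\le\lambda$. For $Y\subseteq\gamma$, let $r(Y)$ be the least infinite cardinal such that $Y$ can be covered by at most that many small sets.

We have $r(\gamma)=\tau$. Indeed, by replacement, the ordinals of each collapsed hull $H(a)$ form a countable union of small sets, one for each Skolem term. This gives $r(\gamma)\le\tau$. Conversely, each small $x$ is contained in the hull of $\{x\}\cup(\lambda+1)$, and $M$ is the hull of its ordinals. So the finite subsets of any cover of $\gamma$ by small sets generate a cofinal subset of $I$.

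Let $\rho\le\gamma$ be least with $r(\rho)=\tau$. Then $\rho>\lambda$. Images of small sets under ordinal-valued functions in $M$ are small. Hence $\rho$ is a cardinal of $M$, or $\rho=\gamma$.

We first establish a covering estimate. Suppose $\alpha\in(\lambda,\gamma]$ is a cardinal of $M$ or equals $\gamma$. It is not a cardinal of $L$, so take $\beta,\eta,\delta,f_\xi$ as in 3.2, and put $f=\bigcup_\xi f_\xi$. Since $\tau$ is singular, $\delta\ne\tau$. Let $\delta^*=\delta$ if $\delta<\tau$, and $\delta^*=0$ otherwise.

Every nonzero $\zeta<\alpha$ is covered by the ranges of a family $E\subseteq M$ of at most $\tau$ functions from $\lambda$ to $\zeta$. By acceptability, $E\subseteq J_\alpha\subseteq f[\eta]$. We claim:
$$\text{if }\eta'\le\eta\text{ and }E\subseteq f[\eta'],\text{ then }r(\zeta)\le r(\eta')+\delta^*.\tag{$\otimes$}$$

To see this, put $g_\xi(i,j)=f_\xi(i)(j)$ whenever $i<\eta'$, $j<\lambda$, and $f_\xi(i)$ is a function from $\lambda$ to $\zeta$. Then $g_\xi\in J_\beta$. It is a subset of $(\eta'\times\lambda)\times\zeta$, so acceptability gives $g_\xi\in J_\alpha\subseteq M$. If $x$ is small, so is $g_\xi[x\times\lambda]$. Thus $r(\operatorname{ran}g_\xi)\le r(\eta')$.

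The ranges of the $g_\xi$ cover $\zeta$, which proves $(\otimes)$ when $\delta<\tau$. If $\delta>\tau$, then $E\subseteq f_\xi[\eta']$ for a single $\xi$, and the range of that $g_\xi$ is $\zeta$. So $(\otimes)$ holds in this case too.

Since $\operatorname{cf}\rho\ne\tau$, there are two cases.

*First Case: $\operatorname{cf}\rho<\tau$.* Use $\alpha=\rho$ and $\eta'=\eta$. The bound in $(\otimes)$ is the same for all $\zeta<\rho$. Hence
$$r(\rho)\le\operatorname{cf}\rho+r(\eta)+\delta^*<\tau,$$
a contradiction.

*Second Case: $\operatorname{cf}\rho>\tau$.* Small sets are bounded in $\gamma$, so $\operatorname{cf}\gamma\le\tau$ and $\rho<\gamma$. Use $\alpha=(\rho^+)^M$, understood as $\gamma$ if $\rho$ is the largest cardinal of $M$. By composing the $f_\xi$ with a surjection $\rho\to\eta$ in $J_\alpha$, we may assume $\eta=\rho$.

Take $\zeta=\rho$. Since $|E|\le\tau<\operatorname{cf}\rho$, some $\eta'<\rho$ satisfies $E\subseteq f[\eta']$. Now $(\otimes)$ gives $r(\rho)\le r(\eta')+\delta^*<\tau$, again a contradiction. $\square_{3.3}$

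We use two further results.

- If $0^\#$ does not exist, every set $X\subseteq L$ is contained in a constructible set of size at most $|X|+\aleph_1$. Consequently $\lambda^+=(\lambda^+)^L$ for every singular $\lambda$. This is Jensen's covering theorem [DJ].
- Under MA, every Boolean algebra of size less than $2^{\aleph_0}$ embeds in $\mathcal P(\omega)/\mathrm{fin}$ [vDP].

**3.4 Theorem.** Assume that MA holds and $0^\#$ does not exist. Let $\aleph_0<\kappa\le\theta<2^{\aleph_0}$, with $\kappa,\theta$ regular. Put
$$\Lambda=\{\chi<\theta:\chi\text{ is a singular cardinal and }\operatorname{cf}\chi\ge\kappa\}.$$
Let $O\subseteq\Lambda$ be relatively closed: if $\chi\in\Lambda$ and $\chi=\sup(O\cap\chi)$, then $\chi\in O$.

Then there is a $\kappa$-c.c. Boolean algebra $B$ with $|B|=\pi(B)=\theta$ such that $\operatorname{Sp}(B)$ consists exactly of the infinite cardinals $\chi\le\theta$ outside $O$. If $\kappa=\aleph_1$, then $B$ is $\sigma$-centered.

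*Proof.* For $\nu\in\Lambda\setminus O$, let
$$\lambda_\nu=\big(\max\{\kappa,\sup(O\cap\nu)\}\big)^{+\omega}.$$
The set $O\cap\nu$ is bounded in $\nu$, and $\nu$ is a limit cardinal of uncountable cofinality. So $\kappa<\lambda_\nu<\nu$ and $O\cap(\lambda_\nu,\nu^+]=\emptyset$. Since $\lambda_\nu$ is singular, $L$ computes its successor correctly.

Put $S_\nu=S(\lambda_\nu,\nu^+)$. Let $S$ be the ordered sum of the $S_\nu$, in increasing order of $\nu$, followed by a copy of the ordinal $\theta$. Thus each summand lies entirely below all later ones. Then $S$ is a semilattice, and $|S|=\operatorname{cf}(S)=\theta$.

*$S$ is thin.* Given $Q\subseteq S_\nu$, cover it by a constructible $Q'\subseteq S_\nu$ of size at most $|Q|+\aleph_1$. All traces on $Q'$ are constructible. By GCH in $L$, there are at most $(|Q|+\aleph_1)^+$ of them, and they determine the traces on $Q$. So each $S_\nu$ is thin, as is the last summand.

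Now let $Q\subseteq S$. A trace on $Q$ consists of a trace within one summand, together with the part of $Q$ in all later summands. The summands meeting $Q$ form a well-ordered set of size at most $|Q|$. Hence $S$ is thin.

*The algebra.* The map $p\mapsto\{q\in S:p\not\le q\}$ is injective and preserves $0$ and joins. Its range generates a Boolean algebra of size $\theta$. By MA, we may therefore regard $S$ as a subsemilattice of $\mathcal P(\omega)/\mathrm{fin}$.

Let $B=B[S,\kappa]$. By 2.2, it satisfies the $\kappa$-c.c. and $|B|=\pi(B)=\theta$. If $\kappa=\aleph_1$, its Stone space is a product of $\aleph_1$ separable spaces, so $B$ is $\sigma$-centered.

*Cardinals outside $O$ occur.* Regular cardinals occur by 1.2(2). Every $B\restriction d$ with $d\in D_\kappa^+$ contains a copy of $B[S]$, so singular cardinals of cofinality less than $\kappa$ occur by 1.2(3).

For $\nu\in\Lambda\setminus O$, the hulls $H(a)$ with $a\subseteq H(\nu)$ finite form an ideal of $S_\nu$. It has at most $\nu$ members, each of size $\lambda_\nu$, and its union has size $\nu$. So its cofinality is $\nu$. Apply 2.2(2) to its downward closure in $S$.

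*Cardinals in $O$ do not occur.* Suppose $\chi\in O\cap\operatorname{Sp}(B)$. By 2.4, in a $\kappa$-c.c. extension $S$ has an ideal $I$ of cofinality $\chi$. Cardinals from $\kappa$ on are preserved, and $\chi$ remains singular.

If there is no last summand meeting $I$, or if $I$ meets the final copy of $\theta$, then $I$ has a cofinal well-ordered chain. This is impossible. So for some $\nu$, the set $I\cap S_\nu$ is an ideal of $S_\nu$ of cofinality $\chi$. Claim 3.3, applied in the extension, gives $\chi>\lambda_\nu$. Also $\chi\le|S_\nu|\le\nu^+$. This contradicts the choice of $\lambda_\nu$. $\square_{3.4}$

**3.5 Conclusion.**

1. If $0^\#$ does not exist, the conclusion of 3.4 holds in a c.c.c. extension for any regular $\theta\ge\kappa>\aleph_0$, simultaneously for all relatively closed $O\subseteq\Lambda$.
2. Assume MA, $2^{\aleph_0}>\aleph_{\omega_1\cdot\omega_1}$, and that $0^\#$ does not exist. Let $\theta<\aleph_{\omega_1\cdot\omega_1}$ be regular and uncountable. A set of cardinals below $\theta$ is the set omitted by some algebra of density $\theta$ if and only if all its members are singular of uncountable cofinality.

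*Proof.* For (1), force MA with $2^{\aleph_0}>\theta$. This does not add $0^\#$.

In (2), necessity is [Sh:479, 2.1 and 2.10(A)]. For sufficiency take $\kappa=\aleph_1$. Each member of $\Lambda$ has the form $\aleph_{\omega_1\cdot(\alpha+1)}$ with $\alpha<\omega_1$. None is a limit of the others, so every subset of $\Lambda$ is relatively closed. $\square_{3.5}$

The spectrum $\Sigma(\mu,\theta)$ is the special case $\kappa=\mu^+$, $O=\Lambda$ of 3.4.

## §4 What an omitted cardinal implies

The reduction to a chain condition in the next claim comes from the proof of [Sh:479, 2.10].

**4.1 Claim.** Suppose some algebra omits $\lambda$, and let $\kappa=\operatorname{cf}\lambda$. Then $\aleph_0<\kappa<\lambda$, and there are an algebra $B$ and an infinite $\sigma<\lambda$ such that:

- (a) $|B|=\pi(B)=\lambda^+$ and $\lambda\notin\operatorname{Sp}(B)$;
- (b) $B$ satisfies the $\kappa$-c.c.;
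- (c) $d_B(X)\le\sigma$ for every $X\subseteq B$ of size at most $\lambda$.

*Proof.* By 1.2, $\lambda$ is singular and we can arrange (a). There is no antichain of size $\lambda$, since it would generate a subalgebra of density $\lambda$.

If the elements $b$ with $\pi(B\restriction b)\le\lambda$ were dense, a maximal antichain of them would give $\pi(B)\le\lambda$. So, passing to a relative algebra, we may assume $\pi(B\restriction b)=\lambda^+$ for every $b\ne0$. Now 1.2(2),(3) give (b). As $B$ is infinite, $\kappa>\aleph_0$.

If $|X|\le\lambda$, the subalgebra generated by $X$ has density less than $\lambda$, so $d_B(X)<\lambda$. If these values were unbounded in $\lambda$, a union of $\kappa$ such sets would contradict this. Hence (c) holds. $\square_{4.1}$

A chain modulo $\mathcal J$, as in 2.5, gives a chain of ideals, each generated by $\mathcal J$ and one more set. The following theorem is thus a partial converse to 2.5.

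**4.2 Theorem.** If some algebra omits $\lambda$, then for some $\sigma<\lambda$ there is a strictly increasing $\lambda^+$-sequence of ideals on $\sigma$, each generated by at most $\sigma$ sets.

*Proof.* Take $B,\kappa,\sigma$ from 4.1. Write $B$ as the union of an increasing continuous sequence $\langle B_\alpha:\alpha<\lambda^+\rangle$ of subalgebras of size $\lambda$. Arrange that there are:

- a set $Z_\alpha\subseteq B_{\alpha+1}^+$ of size at most $\sigma$ which is dense in $B_\alpha$;
- an element $x_\alpha\in B_{\alpha+1}^+$ lying above no member of $B_\alpha^+$.

For $\delta<\lambda^+$ of cofinality $\kappa$, let $U_\delta=\{b\in B_\delta:x_\delta\le b\}$. By the $\kappa$-c.c., some $E_\delta\subseteq U_\delta$ of size less than $\kappa$ has the same lower bounds in $B$ as $U_\delta$.

Suppose that $U_\delta$ has a lower bound in $B_\delta^+$ for stationarily many such $\delta$. By Fodor's lemma, one element $z$ serves on a stationary set $T$. Let $\delta\in T$, and let $b\in B_\delta$ with $0<b\le z$. Then $b\not\le x_\delta$. Also $b\wedge x_\delta\ne0$, since otherwise $-b\in U_\delta$ and $z\le-b$. By induction along $T$, the elements $z\wedge x_\delta$ are independent in $B\restriction z$. Any $\lambda$ of them generate a free algebra, which has density $\lambda$. This contradicts 4.1(a). (Compare the construction of independent sets in [Sh:92].)

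So for stationarily many $\delta$ of cofinality $\kappa$, the set $E_\delta$ has no lower bound in $B_\delta^+$. By Fodor's lemma, stationarily many of these $E_\delta$ lie in one $B_\alpha$. This $B_\alpha$ is an increasing union of $\kappa$ sets of size less than $\lambda$. Hence one infinite set $W$ of size less than $\lambda$ contains $E_\delta$ for a stationary set $T$ of these $\delta$. Increase $\sigma$ so that $|W|\le\sigma$.

For $y\in B^+$ put $W_y=\{w\in W:y\le w\}$. Let $I_\alpha$ be the ideal on $[W]^{<\omega}$ generated by the sets $[W_y]^{<\omega}$ with $y\in Z_\alpha$. If $\alpha<\alpha'$, every member of $Z_\alpha$ lies above a member of $Z_{\alpha'}$. So $I_\alpha\subseteq I_{\alpha'}$.

Suppose $\alpha<\delta<\alpha'$ with $\delta\in T$. Some member of $Z_{\alpha'}$ is below $x_\delta$, so $[E_\delta]^{<\omega}\in I_{\alpha'}$. On the other hand, for any $y_1,\dots,y_n\in Z_\alpha\subseteq B_\delta^+$ we can choose $w_i\in E_\delta\setminus W_{y_i}$. The set $\{w_1,\dots,w_n\}$ belongs to none of the $[W_{y_i}]^{<\omega}$. Thus $[E_\delta]^{<\omega}\notin I_\alpha$.

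A subsequence of length $\lambda^+$ is therefore strictly increasing. $\square_{4.2}$

**4.3 Theorem.** Start with GCH, and add any number of Cohen reals, or force with any Easton product of Cohen forcings. In the extension, no Boolean algebra omits any cardinal.

*Proof.* By 4.2, it suffices to exclude a strictly increasing $\sigma^{++}$-sequence of $\sigma$-generated ideals on $\sigma$, for each regular $\sigma$. We use Kunen's argument with isomorphic names [Ku].

Factor the product as $P^{>\sigma}\times P^{\le\sigma}$, and work after forcing with the first factor. There $2^\sigma=\sigma^+$, and $P^{\le\sigma}$ satisfies the $\sigma^+$-c.c. Its coordinates are pairs $(\rho,i)$, each adding a Cohen subset of a regular $\rho\le\sigma$.

Suppose $p$ forces that there is such a sequence. Choose a nice name $\dot s_\alpha$ for a $\sigma$-sequence generating the $\alpha$th ideal. Together with $p$, it involves a set $u_\alpha$ of at most $\sigma$ coordinates.

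Since $(\sigma^+)^\sigma=\sigma^+$, we may assume that the $u_\alpha$ form a $\Delta$-system. There are at most $2^\sigma$ isomorphism types of the names over its root. So for some $\alpha<\beta$, an involution of the coordinates preserves their first entries, fixes the root pointwise, and exchanges $\dot s_\alpha$ with $\dot s_\beta$. The induced automorphism fixes $p$. Thus $p$ forces each of the two ideals to be properly contained in the other, a contradiction. $\square_{4.3}$

The next theorem strengthens [Sh:479, 2.10(B)]. We use Shelah's revised GCH theorem in the following form [Sh:460, 1.2(4)]. If $\mu$ is a singular strong limit and $\lambda>\mu$, there are $\kappa_0<\mu$ and $\mathcal Q\subseteq[\lambda]^{<\mu}$ of size $\lambda$ such that every subset of $\lambda$ of size at most $\mu$ is a union of fewer than $\kappa_0$ members of $\mathcal Q$.

**4.4 Theorem.** Let $\lambda$ be singular, $\kappa=\operatorname{cf}\lambda$, and $2^{<\kappa}\le\lambda$. Assume one of the following:

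- (A) $\lambda^{<\kappa}=\lambda$, as is automatic under SCH;
- (B) $\lambda>\beth_\omega(\kappa)$;
- (C) no fixed point of the aleph function lies in $(2^{<\kappa},\lambda)$.

Then no Boolean algebra omits $\lambda$.

*Proof.* Otherwise take $B,\sigma$ from 4.1. Call a regular $\tau\in[\kappa,\lambda)$ *good* if there is $\mathcal P\subseteq[\tau]^{<\kappa}$ of size at most $\lambda$ such that every $Y\in[\tau]^\tau$ has a subset $Y'$ of size $\kappa$ with $[Y']^{<\kappa}\subseteq\mathcal P$.

*No $\tau>\sigma$ is good.* Suppose $\mathcal P$ is a witness for $\tau$. Choose $x_i\in B^+$ by induction on $i<\tau$. For each $u\in\mathcal P$, once all $x_j$ with $j\in u$ are chosen, fix a nonzero lower bound $z_u$ for them if there is one. At stage $i$, choose $x_i$ above none of the $z_u$ with $u\subseteq i$. This is possible since $|\mathcal P|<\pi(B)$.

By 4.1(c), some nonzero element is below $x_i$ for $\tau$ many $i$. Among these indices find $Y'$ of order type $\kappa$ with $[Y']^{<\kappa}\subseteq\mathcal P$. The elements
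$$z_{Y'\cap i}-x_i\qquad(i\in Y')$$
are nonzero. They are pairwise disjoint, since $z_{Y'\cap j}\le x_i$ for $i<j$ in $Y'$. This contradicts the $\kappa$-c.c.

It remains to show that the good cardinals are unbounded in $\lambda$.

*Case (A).* Use $\mathcal P=[\tau]^{<\kappa}$.

*Case (B).* Take $\kappa_0,\mathcal Q$ for $\mu=\beth_\omega(\kappa)$. Every subset of $\lambda$ of size $(\kappa+\kappa_0)^+$ contains a member of $\mathcal Q$ of that size. Since $\mu$ is a strong limit, the members of $\mathcal Q$ have only $\lambda$ subsets altogether. So every regular $\tau\in(\mu,\lambda)$ is good.

*Case (C).* Put $\nu=2^{<\kappa}$, so that $\nu^{<\kappa}=\nu$. By Case (A), we may assume $\nu<\lambda$. We show by induction that every successor cardinal $\tau\in(\nu,\lambda)$ is good. For $\tau=\nu^+$ this follows from $\tau^{<\kappa}=\tau$.

Otherwise $\tau=\aleph_{\beta+1}$, where $\nu<\aleph_\beta$ and $\beta<\aleph_\beta$. Then $\rho=(|\beta|+\nu)^+$ is less than $\tau$, so it is good. Also $\tau<\aleph_\rho$, so no cardinal in $(\rho,\tau]$ has cofinality $\rho$.

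For each cardinal $\chi\in[\rho,\tau]$ we construct $\mathcal Q_\chi\subseteq[\chi]^\rho$ of size at most $\chi$ such that every $Y\in[\chi]^\rho$ meets some member in $\rho$ points. Start with $\mathcal Q_\rho=\{\rho\}$. If $\chi>\rho$, then $\operatorname{cf}\chi\ne\rho$, so every such $Y$ has $\rho$ points below some $\gamma\in[\rho,\chi)$. We may therefore take the union, over these $\gamma$, of copies of $\mathcal Q_{|\gamma|}$ on $\gamma$.

Finally, copy a witness for $\rho$ onto each member of $\mathcal Q_\tau$. The union of these copies is a witness for $\tau$. $\square_{4.4}$

**4.5 Conclusion.**

1. In ZFC,
$$\mathfrak b>\aleph_{\omega_1}\ \Longrightarrow\ \text{some algebra omits }\aleph_{\omega_1}\ \Longrightarrow\ 2^{\aleph_0}>\aleph_{\omega_1}.$$
Under MA the three statements are equivalent. The last does not imply the middle one in ZFC.
2. Assume SCH and $\mathfrak b_\mu=2^\mu$ for every regular $\mu$. A singular $\lambda$ is omitted by some algebra if and only if $\lambda<2^{<\operatorname{cf}\lambda}$.

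*Proof.* (1) Use 2.6(1), 4.4(C) and 4.3. Under MA, $\mathfrak b=2^{\aleph_0}$.

(2) Necessity follows from 4.4(A). Suppose $\lambda<2^{<\operatorname{cf}\lambda}$, and let $\mu$ be least with $2^\mu\ge\lambda$. Then $\mu<\operatorname{cf}\lambda$, so $2^{<\mu}<\lambda$. If $\mu$ were singular, SCH would give $2^\mu\le(2^{<\mu})^+<\lambda$. Thus $\mu$ is regular.

Since $\mathfrak b_\mu=2^\mu$ is regular, it is at least $\lambda^+$. As in 2.6(1), there is a $\lambda^+$-chain modulo $\mathcal J=[\mu\times\mu]^{<\mu}$. Here $|\mathcal J|=2^{<\mu}<\lambda$. Apply 2.5 with $\kappa=\mu^+$ and $\theta=\lambda^+$. $\square_{4.5}$

**4.5A Remark.** By the main theorem of [CuSh:541], every Easton function with regular values is realized over $L$ in a cofinality-preserving extension where $\mathfrak b_\mu=2^\mu$ for all regular $\mu$. There 4.5(2) applies. In Easton's model for the same function nothing is omitted, by 4.3.

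**4.6 Questions.**

1. By [Sh:479, 2.2A], if a singular $\chi$ of uncountable cofinality belongs to $\operatorname{Sp}(B)$, then the omitted cardinals are nonstationary in $\chi$. Theorem 3.4, for $\kappa=\aleph_1$, realizes the patterns in which they are bounded in every such $\chi$. Can "bounded" be replaced by "nonstationary"?
2. Does $2^{<\operatorname{cf}\lambda}\le\lambda$ alone imply that $\lambda$ is never omitted? By 4.4, a counterexample requires a failure of SCH, and a fixed point $\nu$ of the aleph function with $2^{<\operatorname{cf}\lambda}<\nu<\lambda<\beth_\omega(\operatorname{cf}\lambda)$.
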